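# GLOBAL IRREGULARITY BY THE MAXIMUM PRINCIPLE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A short proof is given of Christ's theorem that a mildly degenerate elliptic operator on a compact surface can fail to be globally regular in $C^\infty$. An explicit equation on the torus is shown to have no smooth solution, by the maximum principle and one integration by parts. The same idea is then extended to a general class of operators degenerating along a segment.

## 1. Introduction

Throughout, $M$ is a compact $C^\infty$ manifold without boundary, carrying a measure $\sigma$ with smooth positive density, and $\|\cdot\|$ is the norm of $L^2(M,\sigma)$.

**Definition.** A differential operator $L$ on $M$ is *globally regular in $C^\infty$* if every $u\in\mathcal D'(M)$ with $Lu\in C^\infty(M)$ is itself smooth.

For a second-order operator with nonnegative principal symbol $\ell_2$, call a Lipschitz path $\gamma$ *subunit* if, at almost every time, $\langle\dot\gamma,\xi\rangle^2\le \ell_2(\gamma,\xi)$ for all covectors $\xi$. Christ [C1] showed that the following three conditions together do not force global regularity.

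(1.1) The points at which $L$ is elliptic form a dense open set.

(1.2) $\|u\|\le C\|Lu\|$ for some $C<\infty$ and all $u\in C^2(M)$.

(1.3) Any two points of $M$ are connected by a subunit path.

**Theorem 1.1** (Christ). *On some compact surface without boundary there is a selfadjoint second-order differential operator, with smooth coefficients and nonnegative principal symbol, which satisfies (1.1), (1.2) and (1.3) and is not globally regular in $C^\infty$.*

The proof in [C1] follows the method devised for the worm domains in [C2], which builds on Barrett's work [B]; see also the survey [C3]. Sobolev regularity is first disproved by scaling to a model problem, which is solved by the Mellin transform. A microlocal a priori inequality, valid outside a discrete set of exponents, then shows that $C^\infty$ regularity would imply Sobolev regularity. We know of no earlier proof along other lines.

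Our proof needs neither step. If a certain explicit equation had a smooth solution, the maximum principle would make its normal derivative nonnegative on the segment where the operator degenerates. On that segment the derivative satisfies an ordinary differential equation with no nonnegative solution. This is carried out in Section 3, which proves Theorem 1.1 and can be read on its own. Sections 4–6 serve only to extend the conclusion to a whole class of operators, as is done in [C1].

The tools are classical. Kohn and Nirenberg [KN] and Freidlin [F] showed that the smoothness of solutions of degenerate elliptic equations depends on the size of the zeroth-order term, and Freidlin gave an example in which smoother data do not help. Testing a nonnegative function against a first eigenfunction goes back to Sturm and Barta. Further debts are noted where they occur.

## 2. Preliminaries and Results

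Let $M$ be a surface containing a coordinate rectangle
$$V_0=\{(x,t):|x|<1+\delta_0,\ |t|<\delta_0\}$$
in which $d\sigma=dx\,dt$, and put $J=[-1,1]\times\{0\}$. Let $L$ be a formally selfadjoint second-order operator on $M$, with real smooth coefficients, given in $V_0$ by
$$L=-\partial_x^2-\partial_t\circ A(x,t)\circ\partial_t+b(x,t),\qquad A\ge0 .$$
We assume:

(2.1) $A=0$ and $\partial_t^2A>0$ at every point of $J$.

(2.2) $L$ is hypoelliptic in $M\setminus J$.

**Theorem 2.1.** *No such operator that satisfies (1.2) is globally regular in $C^\infty$.*

Theorem 2.1 of [C1] takes $A=a^2$, where $a$ is real, $a=0$ and $\partial_ta\ne0$ on $J$, and it takes $L$ elliptic off $J$. Those hypotheses imply ours. As printed, however, they need a small repair: $a$ takes both signs on the connected set $V_0\setminus J$, so it must vanish somewhere in that set. One may either add to $a^2$ a smooth function of $x$ that vanishes for $|x|\le1$ and is positive elsewhere, or weaken ellipticity off $J$ to Hörmander's bracket condition. Theorem 2.1 covers both versions.

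After decreasing $\delta_0$, we may assume that $A_{tt}>0$ in $V_0$ and that $A,b$ are smooth on $\overline{V_0}$. Since $A\geq 0$, we have $A_t=0$ on $J$. As in [C1], set
$$\alpha^2(x)=\tfrac12A_{tt}(x,0),\qquad \beta(x)=b(x,0),\qquad H_z=-\partial_x^2-z(z+1)\alpha^2+\beta .$$
When $z(z+1)$ is real, let $\lambda(z)$ be the lowest Dirichlet eigenvalue of $H_z$ on $[-1,1]$. It is a continuous decreasing function of $z(z+1)$, and tends to $\mp\infty$ as $z(z+1)\to\pm\infty$.

**Proposition 2.2.** *If $\lambda(-\frac12)>0$, then there are an open set $U\supset J$ and a function $u\in L^2(U)$ such that $Lu\in C^\infty(U)$, while $u$ is not smooth in any neighborhood of $J$.*

**Proposition 2.3.** *If $L$ satisfies (1.2) and is globally regular, then $\lambda(-\frac12)>0$.*

These imply Theorem 2.1. If $L$ were globally regular, both would apply, and (2.2) would make $u$ smooth in $U\setminus J$. Take $\zeta\in C_0^\infty(U)$ equal to $1$ near $J$. Then $L(\zeta u)$ is smooth on $M$ and $\zeta u$ is not, a contradiction. When $b\ge0$ on $J$, the inequality $\lambda(-\frac12)>0$ is obvious and Proposition 2.3 is not needed.

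## 3. A Model

Let $M=(\mathbb R/2\pi\mathbb Z)^2$, with Lebesgue measure. Fix a smooth $2\pi$-periodic function $\phi\ge0$ whose zero set in $[-\pi,\pi]$ is $[-1,1]$. Define
$$L=-\partial_x^2-\partial_t\circ A\circ\partial_t+1,\qquad A(x,t)=\phi(x)+4(1-\cos t). \tag{3.1}$$

*Proof of Theorem 1.1.* The operator is elliptic except on $J=[-1,1]\times\{0\}$, which gives (1.1). Horizontal paths of unit speed are subunit, and so are slow paths along the circle $x=\pi$, which gives (1.3). Finally, $L$ is symmetric and $\langle Lu,u\rangle\ge\|u\|^2$. This gives (1.2), and shows that the Friedrichs extension of $L$ is selfadjoint and invertible. (It is the only selfadjoint extension; see the first remark of Section 7.) In particular, there is a real $u\in L^2(M)$ with
$$Lu=\sin t. \tag{3.2}$$
Suppose that $u$ is smooth.

Since $A$ is even in $t$, the function $u(x,t)+u(x,-t)$ is annihilated by $L$, and so vanishes by (1.2). Thus $u$ is odd and periodic in $t$, and is zero on the circles $t=0$ and $t=\pi$. It has no negative minimum on the band between them, because at such a point we would have $0<\sin t=Lu\le u<0$. Hence $u\ge0$ for $0\le t\le\pi$, and
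$$w(x):=\partial_tu(x,0)\ge0 .$$

Now differentiate (3.2) with respect to $t$ and restrict to $J$, where $A=A_t=0$ and $A_{tt}=4$. The result is
$$-w''-3w=1\quad\text{on }[-1,1].$$
Multiplying by $g(x)=\cos(\pi x/2)$ and integrating by parts, we get
$$0<\int_{-1}^1g\,dx=\Big(\frac{\pi^2}4-3\Big)\int_{-1}^1gw\,dx-\frac\pi2\big(w(1)+w(-1)\big)\le0 .$$
This is absurd. So $Lu$ is smooth and $u$ is not. $\square$

## 4. $L^1$ Theory

We return to the operators of Section 2. There is now no symmetry, and the first derivative need not be the one that leads to a contradiction. Instead we use $\partial_t^ku$, where
$$k\ \text{ is the least nonnegative integer with }\ \lambda(k)\le0 .$$

For $\eta\ge0$ put $L^\eta=L-\eta\partial_t^2$ in $V_0$. For $\eta>0$ this is the usual elliptic regularization. Leibniz's rule gives
$$\partial_t^kL^\eta=L_k^\eta\,\partial_t^k+\sum_{0\le j<k}c_j\,\partial_t^j, \tag{4.1}$$
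where the $c_j$ are smooth and independent of $\eta$, and
$$L_k^\eta w=-w_{xx}-\partial_t\big((A+\eta)w_t+kA_tw\big)+qw,\qquad q=b-\tbinom k2A_{tt}.$$
Write $L_k=L_k^0$. For smooth $w$,
$$(L_kw)(x,0)=H_k\big[w(\cdot,0)\big](x),\qquad |x|\le1. \tag{4.2}$$
On the other hand, $q(x,0)=\beta-(k-1)k\alpha^2$ is the potential of $H_{k-1}$. So $L_k$ acts as $H_k$ on $J$, but behaves like $H_{k-1}$ after integration in $t$. For $k\ge1$ the second of these operators is positive and the first is not. The proof exploits this discrepancy.

Dirichlet eigenvalues depend continuously on the interval. Hence, if $z$ is real and $\lambda(z)>0$, there exist $\ell\in(1,1+\delta_0)$, $\kappa>0$ and $C_0<\infty$ such that all real $W\in H_0^1(-\ell,\ell)$ satisfy
$$\sup W^2\le C_0\int_{-\ell}^{\ell}\Big(W'^2+\big(\beta-z(z+1)\alpha^2-\kappa\big)W^2\Big)dx. \tag{4.3}$$
We fix these constants with $z=k-1$ if $k\ge1$, and with $z=-\frac12$ if $k=0$. The latter choice is permitted by the hypothesis of Proposition 2.2, which is in force in this section and the next. All functions in these two sections are real. For small $\varepsilon>0$ set
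$$R=(-\ell,\ell)\times(-\varepsilon,\varepsilon),\qquad \|w\|_*=\operatorname*{ess\,sup}_x\int_{-\varepsilon}^{\varepsilon}|w(x,t)|\,dt .$$
This norm is finite for $w\in H_0^1(R)$, because then $\int|w|\,dt\in H^1_0(-\ell,\ell)$. Write $w_+=\max(w,0)$.

**Lemma 4.1.** *Let $k\ge1$, and let $\varepsilon$ be so small that $q(x,t)\ge q(x,0)-\kappa$ in $R$. If $w\in H_0^1(R)$ and $L_k^\eta w=F\in L^2(R)$, then*
$$\|w_+\|_*\le C_0\iint_RF_+ .$$
*Consequently $\|w\|_*\le C_0\iint_R|F|$, and $F\ge0$ implies $w\ge0$.*

*Proof.* We use the truncation argument behind Kato's inequality [K], [BS]. Put $W(x)=\int w_+\,dt$ and $S_\delta(r)=\min(r_+/\delta,1)$, and test the equation against $W(x)S_\delta(w)\in H_0^1(R)$. After discarding the nonnegative term $WS_\delta'(w)\big(w_x^2+(A+\eta)w_t^2\big)$, we have
$$\iint_R\Big(w_xW'S_\delta(w)+kA_tW\,wS'_\delta(w)\,w_t+qwWS_\delta(w)\Big)\le\sup W\iint_RF_+ .$$
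Let $\delta\to0$. The middle term is bounded by $C|w_t|\mathbf 1_{\{0<w<\delta\}}$, so its integral tends to zero. Therefore
$$\int_{-\ell}^{\ell}\Big(W'^2+\big(q(x,0)-\kappa\big)W^2\Big)dx\le\sup W\iint_RF_+ ,$$
and (4.3) gives the inequality. The two consequences follow on applying it to $-w$ as well. $\square$

## 5. A Singular Solution

*Proof of Proposition 2.2.* We shall find $u\in L^2(R)$ such that $Lu$ is smooth near $J$ and
$$\partial_t^ku\ge0,\qquad L_k\partial_t^ku\ge\tfrac12\qquad\text{in }\mathcal D'(R). \tag{5.1}$$
Such a function cannot be smooth near $J$. If it were, (4.2) would show that $w=\partial_t^ku(\cdot,0)$ satisfies $w\ge0$ and $H_kw\ge\frac12$ on $[-1,1]$. Let $g\geq 0$ be the first Dirichlet eigenfunction of $H_k$, so that $g'(1)\le0\le g'(-1)$. As in Section 3, we would get
$$0<\int_{-1}^1g\,H_kw\,dx=\lambda(k)\int_{-1}^1gw\,dx+\big[g'w\big]_{-1}^1\le0 .$$

*The case $k\ge1$.* The plan is to solve for $\partial_t^ku$ and to treat the sum in (4.1) as a small perturbation. Choose $C_1>\sum_j\sup_{V_0}|c_j|$. Then choose $\varepsilon\le\frac12$ so small that Lemma 4.1 applies and $C_0C_1|R|\le\frac13$. Fix $0\le\theta\in C_0^\infty(\varepsilon/2,\varepsilon)$ with $\int\theta=1$, and define
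$$Iw(x,t)=\int\theta(s)\int_s^tw(x,r)\,dr\,ds,\qquad Kw=\sum_{0\le j<k}c_j\,I^{k-j}w .$$
Thus $Iw$ is the primitive of $w$ in $t$ normalized by $\int\theta\,Iw\,dt=0$. We have $\|I^jw\|_\infty\le\|w\|_*$ for all $j\ge1$, and hence $\|Kw\|_\infty\le C_1\|w\|_*$.

For $\eta>0$ and $\mu\in\{0,1\}$, consider the Dirichlet problem
$$L_k^\eta w+Kw=\mu,\qquad w\in H_0^1(R). \tag{5.2}$$
By Lemma 4.1, any solution satisfies $C_1\|w\|_*\le\frac13(\mu+C_1\|w\|_*)$, so that
$$\|Kw\|_\infty\le C_1\|w\|_*\le\mu/2 .$$
For $\mu=0$ this says that $w=0$. Since $L_k^\eta$ is uniformly elliptic and $K$ is bounded on $L^2(R)$, the Fredholm alternative provides a solution $w_\eta$ for $\mu=1$. It satisfies $L_k^\eta w_\eta=1-Kw_\eta\ge\frac12$, and so $w_\eta\ge0$ by Lemma 4.1.

The functions $u_\eta=I^kw_\eta$ are uniformly bounded, and $\partial_t^kL^\eta u_\eta=1$ by (4.1) and (5.2). Let $u$ be a weak\* limit of $u_\eta$ in $L^\infty(R)$ along a sequence $\eta\to0$. Passing to the limit in the sense of distributions, we obtain (5.1), together with
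$$\partial_t^kLu=1,\qquad \int\theta^{(i)}(t)\,u(x,t)\,dt=0\quad(0\le i<k). \tag{5.3}$$

It remains to see that $Lu$ is smooth near $J$. By (5.3),
$$Lu=\frac{t^k}{k!}+\sum_{0\le j<k}p_j(x)\,t^j,\qquad p_j\in\mathcal D'(-\ell,\ell).$$
Integrate this identity in $t$ against $\theta^{(i)}$, for $0\le i<k$. The term $\partial_x^2u$ contributes nothing, by (5.3), and the remaining derivatives can be moved off $u$. The matrix $\big(\int\theta^{(i)}t^j\,dt\big)$ is triangular with nonzero diagonal, so we may solve for the $p_j$:
$$p_j(x)=\text{const}+\int u(x,t)\,\Theta_j(x,t)\,dt ,$$
where $\Theta_j$ is smooth and vanishes for $t\notin\operatorname{supp}\theta$.

By (2.1) and the positivity of $A_{tt}$, we have $A>0$ on $[-1,1]\times[\varepsilon/2,\varepsilon]$. So $L$ is elliptic in $\Omega=(-\ell',\ell')\times(\varepsilon/2,\varepsilon)$ for some $\ell'\in(1,\ell)$. Interior elliptic regularity now gives, for each integer $m\geq 0$,
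$$u\in H^m_{\rm loc}(\Omega)\implies p_j\in H^m_{\rm loc}(-\ell',\ell')\ \text{ for all } j\implies u\in H^{m+2}_{\rm loc}(\Omega).$$
Starting from $m=0$, we conclude that the $p_j$ are smooth on $(-\ell',\ell')$. Thus $Lu$ is smooth near $J$.

*The case $k=0$.* Here $L_k=L$, and it suffices to find $u\ge0$ with $Lu=1$. For $|x|\le\ell$, let $t_0(x)$ minimize $A(x,\cdot)$ on $[-\varepsilon,\varepsilon]$, and put $m(x)=\frac12\min_{|t|\le\varepsilon}A_{tt}(x,t)>0$. Taylor's formula gives $A\ge m\,(t-t_0)^2$. For $w\in C_0^\infty(R)$, Hardy's inequality therefore yields
$$\int Aw_t^2\,dt\ge\frac m4\int w^2\,dt .$$
Choose $\varepsilon$ so that $\frac14m+b\ge\frac14\alpha^2+\beta-\kappa$ in $R$. Applying (4.3) for each $t$, we find $c>0$ with
$$\iint_R\big(w_x^2+Aw_t^2+bw^2\big)\ge c\iint_Rw^2\qquad\text{for all }w\in H_0^1(R).$$
Hence, for $\eta>0$, the equation $L^\eta w_\eta=1$ has a unique solution in $H_0^1(R)$. Testing against $(-w_\eta)_+$ shows that $w_\eta\ge0$. Testing against $w_\eta$ bounds it in $L^2(R)$, uniformly in $\eta$. Any weak limit $u$ as $\eta\to0$ is as required. $\square$

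## 6. $L^2$ Theory

Proposition 2.3 is in substance Corollary 5.2 of [C1]. We give a direct proof, borrowing the treatment of the endpoints from Lemma 5.1 of that paper.

*Proof of Proposition 2.3.* Suppose that $\lambda(-\frac12)\le0$. For $z=-\frac12+i\tau$ we have $z(z+1)=-\frac14-\tau^2$, so $\lambda(z)=0$ for some real $\tau$. Choose $g\not\equiv0$ with $H_zg=0$ and $g(\pm1)=0$, and choose $h\in C_0^\infty(-1,1)$ with $\int gh=1$. Fix a real $\chi\in C_0^\infty(1,2)$ with $\int\chi^2=1$. For large $N$ define
$$\psi_N(t)=N^{-1/2}\,t^{z}\,\chi\big(N^{-1}\log(1/t)\big)\quad(t>0),\qquad \psi_N(t)=0\quad(t\le0).$$
Then $\psi_N$ is supported in $(0,e^{-N})$, with $\|\psi_N\|_{L^2}=1$ and $\|\psi_N\|_{L^1}\le e^{-N/2}$.

Put $D=t\partial_t$. For $j=1,2$ we have $\|D^j\psi_N-z^j\psi_N\|_{L^2}=O(1/N)$. On $S=V_0\cap\{|x|<1\}$,
$$L=-\partial_x^2-\alpha^2D(D+1)+\beta+O(t)D^2+O(t)D+O(t).$$
It follows that $\|L(g\psi_N)\|_{L^2(S)}\to0$.

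By (1.2), formal selfadjointness and the Hahn–Banach theorem, there are solutions $u_N$ of $Lu_N=h(x)\overline{\psi_N(t)}$ on $M$ with $\|u_N\|\le C$. They are smooth, because $L$ is globally regular. Green's formula gives
$$1=\iint_Sg\psi_N\,Lu_N=\iint_Su_N\,L(g\psi_N)+\int\psi_N(t)\big[g'(x)u_N(x,t)\big]_{x=-1}^{x=1}\,dt . \tag{6.1}$$
The first term on the right tends to zero. We show that the second does too.

Pairing the equation for $u_N$ with $\zeta^2\overline{u_N}$, for a cutoff $\zeta\in C_0^\infty(V_0)$, bounds $\partial_xu_N$ in $L^2$ on a fixed neighborhood of $J$, uniformly in $N$. Also $Lu_N=0$ in $V_0\cap\{|x|>1\}$. For small $\delta>0$, (2.2) and the closed graph theorem therefore give
$$|u_N(\pm(1+\delta),t)|\le C_\delta\qquad(|t|\le\delta_0/2).$$
Integrating $\partial_xu_N$ from $\pm1$ to $\pm(1+\delta)$ and using the Cauchy–Schwarz inequality, we obtain
$$\int|\psi_N(t)\,u_N(\pm1,t)|\,dt\le C_\delta\, e^{-N/2}+C\delta^{1/2}.$$
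Letting first $N\to\infty$ and then $\delta\to0$ contradicts (6.1). $\square$

## 7. Concluding Remarks

1. The operator (3.1) is essentially selfadjoint on $C^\infty(M)$, so Theorem 1.1 does not depend on a choice of domain. Since $L\ge1$, it is enough to show that $v\in L^2$ and $Lv=0$ imply $v=0$. Write $v=\sum v_n(x)e^{int}$. Then
$$-v_n''+\big(1+n^2(\phi+4)\big)v_n=2n(n-1)v_{n-1}+2n(n+1)v_{n+1},$$
so each $v_n$ lies in $H^2$. Let $\chi\in C_0^\infty(\mathbb R)$ be real and equal to $1$ near $0$, and put $\chi_n=\chi(n/N)$ and $v^N=\sum\chi_nv_ne^{int}$. Pairing the $n$-th equation with $\chi_n^2v_n$ and summing gives the usual localization identity:
$$\|v^N\|^2\le\langle Lv^N,v^N\rangle=4\pi\sum_nn(n+1)(\chi_{n+1}-\chi_n)^2\operatorname{Re}\langle v_n,v_{n+1}\rangle .$$
The factors $n(n+1)(\chi_{n+1}-\chi_n)^2$ are uniformly bounded, and each vanishes for large $N$. By dominated convergence, $v=0$.

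2. The argument of Section 3 uses only three derivatives of $u$. Thus (3.2) has no solution of class $C^3$.

3. Our method does not yield the finer Sobolev results of [C1, Propositions 2.3, 2.5 and 2.6]. It also depends on the operator being real and scalar, and we make no claim about the $\bar\partial$-Neumann problem.
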